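# Novák's strong conjecture holds for all sufficiently large orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1974 Novák conjectured that every cyclic Steiner triple system of order $v\equiv1\pmod 6$ has base blocks which, together with their negatives, partition $\mathbb Z_v\setminus\{0\}$. This was known for $v\le 61$. We prove it for all sufficiently large $v$, and for every abelian group in place of $\mathbb Z_v$. Consequently every sufficiently large cyclic Steiner triple system of order $1\bmod 6$ has a perfect nesting. We also show that the remaining case of a related conjecture of Feng, Horsley and Wang is false.

## 1. Introduction

Let $G$ be an abelian group of order $v=6t+1$. A *$(G,3,1)$-difference family* is a family of triples $B_1,\dots,B_t\subseteq G$ such that each nonzero element of $G$ occurs exactly once as a difference $x-y$ with $x,y$ in the same $B_i$. The translates $B_i+g$ are then the blocks of a Steiner triple system STS$(v)$: every pair of elements lies in exactly one translate. Every cyclic STS$(v)$ with $v\equiv1\pmod6$ arises in this way with $G=\mathbb Z_v$. Replacing the base blocks $B_i$ by translates does not change the system.

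The family is *symmetric*, or *Banff*, if the $2t$ sets $B_i,-B_i$ are pairwise disjoint. They then partition $G\setminus\{0\}$. Novák [12] made two conjectures, restated as Conjectures 1 and 4 in [6].

**Weak conjecture.** Every cyclic STS$(v)$ with $v\equiv1\pmod 6$ is generated by a difference family with pairwise disjoint base blocks.

**Strong conjecture.** Every cyclic STS$(v)$ with $v\equiv1\pmod 6$ is generated by a symmetric difference family.

### Previous results

Dinitz and Rodney [4] showed that for each $v\equiv1\pmod6$, *some* cyclic STS$(v)$ has disjoint base blocks. Feng, Horsley and Wang [6] proved the weak conjecture for prime $v$, using a theorem of Karasev and Petrov [8], and for all sufficiently large $v$. They record that the strong conjecture is known only for $v\le61$; see [3, Theorem 22.3]. We know of no later extension of that range.

Banff families with general block size $k$ and index $\lambda$ were introduced by Buratti, Merola, Nakić and Rubio-Montiel [2]. They give *nestings*, in which a point is added to each block so that every pair is covered at most $\lambda+1$ times. Buratti, Kreher and Stinson [1] showed that a nesting requires $k\ge2\lambda+1$. They built nested $(v,4,1)$-designs by taking a given cyclic design and translating its base blocks into Banff position.

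Ming, Feng and Zhang [9] proved that such translates always exist when $k\ge2\lambda+2$, in large abelian groups with boundedly many involutions. In that range, as in the weak conjecture, a positive proportion of the group is left unused, so approximate matching theorems suffice. The strong conjecture lies on the boundary $k=2\lambda+1$, where an exact partition is needed.

### New results

**Theorem 1.** There is an absolute constant $v_0$ with the following property. Let $G$ be an abelian group of order $v=6t+1\ge v_0$, and let $B_1,\dots,B_t$ be any $(G,3,1)$-difference family. Then there are $g_1,\dots,g_t\in G$ such that the $2t$ sets $\pm(B_i+g_i)$ partition $G\setminus\{0\}$.

Moreover, up to $v/(\log v)^2$ of the $g_i$ may be prescribed, provided that the corresponding sets $\pm(B_i+g_i)$ are pairwise disjoint.

**Corollary 2.** Novák's strong conjecture holds for all $v\ge v_0$. Every cyclic STS$(v)$ with $v\equiv1\pmod6$ and $v\ge v_0$ has a perfect nesting: one can add a point to each block to obtain a cyclic $(v,4,2)$-design.

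For the second statement, add $x$ to the block $B_i+g_i+x$. The new differences are the elements of the sets $\pm(B_i+g_i)$, so each nonzero difference occurs once more. Stinson [14] had shown that *some* STS$(v)$ can be nested for each $v\equiv 1\pmod 6$.

We do not compute $v_0$, so the finitely many orders $61<v<v_0$ remain open. Section 6 shows that two natural variants of our results are false. One of them is the case of [6, Conjecture 3] left open in [9].

### Method

As in [1], we keep the design fixed and choose translates of its base blocks. As in [9], we encode the choice as a hypergraph matching.

The new ingredient comes from the negatives in the Banff condition. They allow a base block to be reflected as well as translated. The triples
$$\{g,\ g+a,\ g+b\}\qquad\text{and}\qquad\{g+a+b,\ g+a,\ g+b\}$$
are reflections of each other and differ in one element. So one base block can move an uncovered element by $a+b$. The difference property forces the random walk with these steps to mix in $O(\log v)$ steps.

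From such walks we build small configurations that can cover any one of several prescribed points. We use these in the absorption method of Rödl, Ruciński and Szemerédi [13], in the form due to Montgomery [11].

## 2. The hypergraph

Throughout, $v$ is sufficiently large, logarithms are natural, and implied constants are absolute. Since $\gcd(v,6)=1$, multiplication by $2$ and by $3$ are bijections of $G$.

Besides the Chernoff bound, we use two known results. The *codegree* of two distinct vertices of a hypergraph is the number of edges containing both.

**Theorem A** (a special case of Molloy and Reed [10, Theorem 2]; see also [5, Theorem 2.1]). For sufficiently large $\Delta$, the edges of any $4$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $6$ can be partitioned into at most $\Delta+\Delta^{4/5}$ matchings.

**Theorem B** (Montgomery [11, Lemma 2.8]). For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $40$, with classes $I$ and $U\sqcup X^+$, where $|I|=3m$ and $|U|=|X^+|=2m$, having the following property. For every $X'\subseteq X^+$ of size $m$, there is a perfect matching between $I$ and $U\cup X'$.

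Write $[x]=\{x,-x\}$ and $[S]=\{[x]:x\in S\}$. Let
$$P=\{[x]:x\ne0\},\qquad C=\{1,\dots,t\}.$$
We call the elements of $P$ *points* and those of $C$ *colours*. Thus $|P|=3t$.

A set $S\subseteq G$ is *clean* if $S\cap(-S)=\emptyset$. In that case $x\mapsto[x]$ maps $S$ injectively into $P$. An *$i$-triangle* is a set of the form $g+B_i$ or $g-B_i$.

Let $H$ be the $4$-uniform hypergraph on $P\sqcup C$ whose edges are the sets $\{i\}\cup[T]$, where $T$ is a clean $i$-triangle. Since $[g-B_i]=[B_i-g]$, every edge comes from a clean translate of a base block. Hence **a perfect matching of $H$ gives the partition required in Theorem 1.**

The *excess* of $A\subseteq V(H)$ is $|A\cap P|-3|A\cap C|$. A set of excess zero is *balanced*. Every edge is balanced, and so is $V(H)$.

Put $D=6t$. For vertices $p,q$, not necessarily distinct, define
$$\kappa(p,q)=\begin{cases}4&\text{if both are points,}\\ 6&\text{if one is a point and the other a colour,}\\ 0&\text{if both are colours.}\end{cases}$$
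For every vertex $p$,
$$\sum_{q\in V(H)}\kappa(p,q)=18t=3D.\tag{1}$$

**Lemma 3.**

(a) Distinct vertices $p,q$ have codegree at most $\kappa(p,q)$, and all degrees are at most $D$.

(b) Every colour has degree at least $D-5$, and at most $3\sqrt v$ points have degree less than $D-\sqrt v$.

(c) All degrees are at least $4t-4$.

*Proof.* We first check that distinct clean translates $T,T'$ of $B_i$ give distinct edges. Suppose $[T]=[T']$. Since $|T\cap T'|\le1$, the set $T=\{x,y,z\}$ shares two elements, say $x$ and $y$, with $-T'$.

Write $-T'=c-T$. Then $c-y$ and $c-x$ lie in $T$ and have difference $x-y$, so $c-y=x$. Thus $-T'=\{x,y,x+y-z\}$, and $x+y-z=\pm z$. The plus sign gives the repeated difference $x-z=z-y$. The minus sign gives $x=-y$, although $T$ is clean. Both are impossible.

(a) Three translates of $B_i$ contain $x$ and three contain $-x$. If $[x]\ne[y]$, each of the four pairs $\{\pm x,\pm y\}$ lies in exactly one block. No edge contains two colours. This proves the codegree bounds, and (1) then gives $3\deg(p)\le3D$.

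(b) The translate $B_i+g$ fails to be clean only if $2g=-(x+y)$ for some $x,y\in B_i$, possibly equal. This excludes at most six values of $g$, so $\deg(i)\ge v-6=D-5$. Consequently
$$\sum_{p\in P}\bigl(D-\deg(p)\bigr)=3tD-3|E(H)|\le15t<3v.$$
All summands are nonnegative, so the claim about points follows.

(c) Let $x\ne0$. Of the $3t$ blocks through $x$, one contains $0$ and one contains $-x$. Any other unclean block through $x$ has the form $\{x,y,-y\}$, and so has sum $x$. Each $B_i$ has only one translate with that sum. Hence at least $2t-2$ clean blocks contain $x$.

The same holds for $-x$, and no clean block contains both. So $\deg([x])\ge4t-4$. Colours are covered by (b). ∎

## 3. Selectors

### Corners

A *corner* is a colour $i$ together with an ordering $(x,y,z)$ of $B_i$. We associate with it the elements
$$a=y-x,\qquad b=z-x,\qquad d=a+b.$$
For every $g\in G$,
$$\{g,g+a,g+b\}\ \text{ and }\ \{g+d,g+a,g+b\}\quad\text{are both $i$-triangles.}\tag{2}$$
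Indeed, they equal $(g-x)+B_i$ and $(g+d+x)-B_i$.

A *random corner* is one chosen uniformly from the $6t$ corners. Put $h=\lceil4\log v\rceil$.

**Lemma 4.**

(a) The colour of a random corner is uniform on $C$. Each of $a$, $b$ and $a-b$ is uniform on $G\setminus\{0\}$.

(b) For every $\Lambda\subseteq G$, we have $\Pr(d\in\Lambda)\le\frac13+|\Lambda|^2/t$.

(c) If $d_1,\dots,d_r$ come from $r\ge h$ independent random corners, then for every $g\in G$,
$$\frac1{2v}\le\Pr(d_1+\dots+d_r=g)\le\frac2v.$$

*Proof.* Part (a) follows from the definition of a difference family.

Let $\sigma_i$ be the sum of the elements of $B_i$. Given the colour $i$, we have $d=\sigma_i-3x$ with $x$ uniform on $B_i$.

(b) If two of these three values lie in $\Lambda$, then $3(x-x')\in\Lambda-\Lambda$ for some distinct $x,x'\in B_i$. The element $3(x-x')$ determines $i$, so this happens for at most $|\Lambda|^2$ colours. For every other colour, the conditional probability that $d\in\Lambda$ is at most $1/3$.

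(c) Let $\chi$ be a nontrivial character of $G$. Then $\psi=\chi^{-3}$ is also nontrivial, and the difference property gives
$$\sum_{i=1}^t\Bigl|\sum_{x\in B_i}\psi(x)\Bigr|^2=3t+\sum_{g\ne0}\psi(g)=3t-1.$$
By the Cauchy–Schwarz inequality,
$$|\mathbb E\,\chi(d)|\le\frac1{3t}\sum_{i=1}^t\Bigl|\sum_{x\in B_i}\psi(x)\Bigr|\le\frac1{\sqrt3}.$$
Fourier inversion now yields
$$\Bigl|\Pr(d_1+\dots+d_r=g)-\frac1v\Bigr|\le3^{-r/2}\le v^{-2}.\qquad∎$$

### Frames

A *frame* is a pair $(W,C')$ with $W\subseteq G$ and $C'\subseteq C$. An element $z\in W$ is a *root* of the frame if $W\setminus\{z\}$ can be partitioned into triangles, with one $c$-triangle for each $c\in C'$. Cleanness is not required at this stage. If $z$ is a root of $(W,C')$, then $z+g$ is a root of $(W+g,C')$.

**Lemma 5.** Let $z_1,\dots,z_s\in G$ with $1\le s\le40$, and let $F\subseteq C$ with $|F|\le6v/(\log v)^2$. There is a frame $(W,C')$ such that $|W|+|C'|=O(\log v)$, $C'\cap F=\emptyset$, and every $z_j$ is a root.

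*Proof.* If $s=1$, take $(\{z_1\},\emptyset)$. Assume $s\ge2$ and put $n=2h+2$.

*One conditioned walk.* Fix $z\in G$. Take $n$ independent random corners, with associated elements $a_i,b_i,d_i$. Define the *nodes* $x_0=z_1$ and $x_i=x_{i-1}+d_i$ for $1\le i\le n$.

Step $i$ joins $x_{i-1}$ to $x_i$ and has the colour of the $i$th corner. It has two distinct *side elements*, $x_{i-1}+a_i$ and $x_{i-1}+b_i$. By (2), they form a triangle of that colour with either end of the step.

Let $\mathcal E$ be the event $x_n=z$. By Lemma 4(c), $\Pr(\mathcal E)\ge1/(2v)$. We claim that, conditional on $\mathcal E$, each of the following events has probability at most $4/t$:

1. a given step has a given colour;
2. two given steps have the same colour;
3. a given side element equals a given $g\in G$;
4. a given side element equals a given node;
5. two given side elements of different steps are equal.

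Events 1 and 2 have unconditional probability $1/t$ and depend on at most two corners. Given those corners, $\mathcal E$ has probability at most $2/v$ by Lemma 4(c). Dividing by $\Pr(\mathcal E)$ proves the claim for these events.

For the other events, consider a system
$$a_i+\sum_{l\in J}d_l=\alpha,\qquad b_i+\sum_{l\in J'}d_l=\beta,\tag{3}$$
where $\alpha,\beta$ are fixed, and $J,J'$ are disjoint index sets not containing $i$, with $|J|+|J'|\ge2h$.

Suppose $|J'|\ge h$; the case $|J|\ge h$ is symmetric. The first equation has probability at most $1/(v-1)$ by Lemma 4(a). Given the corners indexed by $J\cup\{i\}$, the second has probability at most $2/v$ by Lemma 4(c). So (3) has probability at most $2/(v(v-1))$.

Let the given side element be $y=x_{i-1}+a_i$. The other side element is handled by interchanging $a_i$ and $b_i$. Put $\delta=z-z_1$. The intersection of each of the events 3–5 with $\mathcal E$ has the form (3), as follows.

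- For $y=g$, take $J=\{l:l<i\}$, $J'=\{l:l>i\}$, $\alpha=g-z_1$ and $\beta=z-g$.
- For $y=x_k$ with $k<i$, take $J=\{l:k<l<i\}$, $\alpha=0$ and $\beta=\delta$. Let $J'$ consist of all remaining indices other than $i$.
- For $y=x_k$ with $k\ge i$, take $J'=\{l:i<l\le k\}$, $\beta=0$ and $\alpha=\delta$. Let $J$ consist of all remaining indices other than $i$.
- For event 5, we may assume that the second side element is $x_{k-1}+u$, with $k>i$ and $u\in\{a_k,b_k\}$. Condition first on corner $k$. Then take $J'=\{l:i<l<k\}$, $J=\{l:l<i\text{ or }l>k\}$, $\beta=-u$ and $\alpha=\delta-d_k+u$.

Dividing by $\Pr(\mathcal E)$ gives conditional probability at most $4/(v-1)\le4/t$. This proves the claim.

*Building the frame.* For each $j=2,\dots,s$, independently take a walk conditioned to end at $z_j$. There are $O(\log v)$ steps in total.

By independence and the bounds for events 1 and 3, the bounds for events 2, 4 and 5 also hold when the two objects belong to different walks. A union bound shows that, with probability at least
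$$1-O\!\left(\frac{(\log v)^2+|F|\log v}{v}\right)>0,$$
both of the following hold:

- the steps have distinct colours, none of them in $F$;
- the side elements are all distinct, and none of them is a node.

Fix such walks. Nodes are allowed to coincide with one another. The steps form a connected multigraph on the set of nodes, since all walks start at $z_1$. Choose a spanning tree. Let $W$ consist of all nodes together with the side elements of the tree's steps. Let $C'$ be the set of colours of those steps.

Given $j$, root the tree at $z_j$. For each step of the tree, take the triangle formed by its two side elements and its end farther from $z_j$. These triangles partition $W\setminus\{z_j\}$ and use each colour of $C'$ once. ∎

A frame covers all but one of its roots. Combining two frames gives a configuration that covers exactly one of several prescribed points.

**Lemma 6 (selectors).** Let $A\subseteq V(H)$ with $|A|\le5v/(\log v)^2$, and let $Z\subseteq A\cap P$ with $1\le|Z|\le40$. There is a set $S\subseteq V(H)\setminus A$ of size $O(\log v)$ such that $H[S\cup\{p\}]$ has a perfect matching for every $p\in Z$.

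We call $S$ a *selector* for $Z$. Its excess is necessarily $-1$.

*Proof.* Write $Z=\{[z_1],\dots,[z_s]\}$. Apply Lemma 5 twice to obtain frames $(W_1,C_1)$ and $(W_2,C_2)$, each having all the $z_j$ as roots, with $C_1$, $C_2$ and $A\cap C$ pairwise disjoint.

Take a random corner, with colour $c$ and associated elements $a,b$. We bound the probabilities of five bad events using Lemma 4.

- The colour $c$ lies in $A\cup C_1\cup C_2$. This has probability $o(1)$.
- Some element of $W_1+a$ or $W_2+b$ represents a point of $A$. This has probability $O(|A|\log v/v)=o(1)$.
- One of $W_1+a$ and $W_2+b$ is not clean. This requires $-2a\in W_1+W_1$ or $-2b\in W_2+W_2$, and has probability $O((\log v)^2/v)$.
- The sets $W_1+a$ and $W_2+b$ intersect. This requires $a-b\in W_2-W_1$, and has probability $O((\log v)^2/v)$.
- The sets $W_1+a$ and $-(W_2+b)$ intersect. This requires $a+b\in-(W_1+W_2)$, and has probability at most $1/3+o(1)$ by Lemma 4(b).

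So there is a corner for which none of these events occurs. Then $W=(W_1+a)\sqcup(W_2+b)$ is clean, and
$$S=[W]\cup C_1\cup C_2\cup\{c\}$$
is disjoint from $A$ and has size $O(\log v)$.

Fix $j$. The set $W\cup\{z_j\}$ is clean, because $[z_j]\in A\cap P$. It is the disjoint union of
$$\{z_j,\ z_j+a,\ z_j+b\},\qquad(W_1\setminus\{z_j\})+a,\qquad(W_2\setminus\{z_j\})+b.$$
The first set is a $c$-triangle. The other two can be partitioned into triangles using each colour of $C_1$, respectively $C_2$, exactly once. By cleanness, all these triangles give pairwise disjoint edges of $H$. Their union is $S\cup\{[z_j]\}$. ∎

## 4. Almost perfect matchings after a deletion

The next lemma leaves $O(v^{4/5})$ vertices uncovered, even when far more vertices than that have been deleted. We correct the resulting degree irregularities by weighting the edges and then sampling them. This is in the spirit of the regularity boosting of Glock, Kühn, Lo and Osthus [7].

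**Lemma 7.** If $A\subseteq V(H)$ is balanced and $|A|\le v/1000$, then $H-A$ has a matching covering all but $O(v^{4/5})$ of its vertices.

*Proof.* By Lemma 3(b), we can add $3\lceil\sqrt v\rceil$ points and $\lceil\sqrt v\rceil$ colours to $A$ so that the resulting set $A'$ contains every vertex of degree less than $D-\sqrt v$. The set $A'$ is balanced, and $|A'|\le v/500$.

It suffices to find the matching in $H'=H-A'$. Let $P'$ and $C'$ be its sets of points and colours, so that $|P'|=3|C'|$. Since codegrees are at most $6$, its degree function $\rho$ satisfies
$$0.95D\le D-\sqrt v-6|A'|\le\rho(p)\le D.$$

*Regularising weights.* All matrices below are indexed by $V(H')$, and $\|\cdot\|$ is the maximum norm. Let $M_{pq}$ be the number of edges of $H'$ containing both $p$ and $q$, so that $M_{pp}=\rho(p)$. Let $K_{pq}=\kappa(p,q)$, and put
$$R=D\,\mathrm{Id}+K-M.$$
By Lemma 3(a), the entries of $R$ are nonnegative. Row $p$ of $M$ has sum $4\rho(p)\ge3.8D$. By (1), every row of $D\,\mathrm{Id}+K$ has sum at most $4D$. Hence $\|Rf\|\le0.2D\|f\|$ for every vector $f$.

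Let $V_0$ be the space of real vectors having sum zero on each of $P'$ and $C'$. Let $\pi$ be the projection onto $V_0$ that subtracts the mean on each part. Then $\|\pi f\|\le2\|f\|$ for all $f$, and $\|\pi\rho\|\le0.05D$. Thus
$$f\longmapsto D^{-1}\pi(Rf-\rho)$$
is a contraction of $V_0$ with constant at most $0.4$. Its fixed point $f$ satisfies $\|f\|\le0.4\|f\|+0.05$, so $\|f\|\le1/12$.

Every row of $K$ is constant on each part, so $Kf=0$. The fixed point equation therefore gives
$$\pi(\rho+Mf)=\pi\rho+Df-\pi Rf=0.\tag{4}$$

Give each edge $e$ of $H'$ the weight
$$\omega(e)=1+\sum_{p\in e}f(p)\in\left[\tfrac23,\tfrac43\right].$$
The total weight at a vertex $p$ is $(\rho+Mf)(p)$. By (4), this is constant on $P'$ and constant on $C'$. The two constants are equal, because every edge has three points and one colour, and $|P'|=3|C'|$. Call the common value $2\mu$. The bounds on $\rho$ and $\omega$ give $v/4\le\mu\le v$.

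*Sampling.* Keep each edge $e$ independently with probability $\omega(e)/2$. By the Chernoff bound and a union bound, there is an outcome in which every degree is within $v^{2/3}$ of $\mu$.

This subhypergraph has at least $|C'|(\mu-v^{2/3})$ edges. By Theorem A, they can be partitioned into at most $\mu+O(v^{4/5})$ matchings. The largest has at least $|C'|(1-O(v^{-1/5}))$ edges. Since $|V(H')|=4|C'|$, it misses $O(v^{4/5})$ vertices of $H'$. ∎

## 5. Proof of Theorem 1

The prescribed translates, if any, give a matching of $H$. Its vertex set $A_0$ is balanced, and $|A_0|\le4v/(\log v)^2$. We must find a perfect matching of $H_0=H-A_0$.

**Step 1: a reservoir.** A *star at $p$* is a set of edges through $p$, any two of which meet only in $p$. By Lemma 3, every vertex of $H_0$ has degree at least $4t-4-6|A_0|\ge v/2$. Each edge through $p$ shares a second vertex with at most $18$ edges through $p$, including itself. So a greedy choice gives a star of at least $v/36$ edges at every vertex of $H_0$.

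Put each point of $H_0$ into a set $X$ with probability $v^{-0.01}$, and each colour of $H_0$ into a set $Y$ with probability $v^{-0.05}$, all independently. In a fixed star at $p$, the number of edges whose other three vertices lie in $X\cup Y$ is binomial. Its success probability is $v^{-0.07}$ if $p$ is a point and $v^{-0.03}$ if $p$ is a colour.

By the Chernoff bound and a union bound, we can fix $X$ and $Y$ so that:

- **(R1)** $v^{0.99}/4\le|X|\le v^{0.99}$ and $|Y|\le v^{0.95}$;
- **(R2)** every point of $H_0$ has a star of at least $v^{0.93}/100$ edges whose other vertices lie in $X\cup Y$;
- **(R3)** every colour of $H_0$ has a star of at least $v^{0.97}/100$ edges whose other vertices lie in $X$.

**Step 2: an absorber.** Put $m=|X|-3|Y|$. By (R1), $m$ is large and $m\le|X|\le2m$.

Take the bipartite graph of Theorem B. Identify $U$ with any $2m$ points of $H_0$ outside $X$. Identify $X$ with a subset of $X^+$, and delete the rest of $X^+$. Each $j\in I$ now has a neighbourhood $Z_j\subseteq U\cup X$ of size at most $40$. It is nonempty by the matching property, since $|X|\ge m$.

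Apply Lemma 6 successively to choose a selector $S_j$ for each $Z_j$, avoiding $A_0\cup X\cup Y\cup U$ and all earlier selectors. This is possible because the set to be avoided always has size at most
$$\frac{4v}{(\log v)^2}+O(v^{0.99}\log v)\le\frac{5v}{(\log v)^2}.$$

Let $Q=U\cup\bigcup_{j\in I}S_j$. Then
$$H[Q\cup X']\text{ has a perfect matching for every }X'\subseteq X\text{ with }|X'|=m.\tag{5}$$
Indeed, Theorem B gives a bijection $j\mapsto p_j$ from $I$ to $U\cup X'$ with $p_j\in Z_j$. Take the union of perfect matchings of the hypergraphs $H[S_j\cup\{p_j\}]$.

**Step 3: covering almost everything else.** The excess of $Q$ is $2m-3m=-m$, and that of $X\cup Y$ is $m$. Hence
$$A=A_0\cup Q\cup X\cup Y$$
is balanced. It has size $o(v)$, so Lemma 7 gives a matching of $H-A$ missing $O(v^{4/5})$ vertices. The missed set is balanced. It therefore consists of $3\ell$ points and $\ell$ colours, for some $\ell=O(v^{4/5})$.

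**Step 4: the remaining points.** Cover the $3\ell$ missed points one at a time by disjoint edges from their stars in (R2). At any time only $O(v^{4/5})$ vertices of $X\cup Y$ have been used. Each of them lies in at most one edge of the current star, so an edge is always available. This step uses $6\ell$ points of $X$ and $3\ell$ colours of $Y$.

**Step 5: the remaining colours.** The uncovered colours of $H_0$ outside $Q$ are the $\ell$ missed colours and $|Y|-3\ell$ colours of $Y$. Cover them one at a time by edges from their stars in (R3), avoiding all points already used.

By the end, Steps 4 and 5 together use exactly
$$6\ell+3(|Y|-2\ell)=3|Y|$$
points of $X$. Since $3|Y|\le3v^{0.95}<v^{0.97}/100$, an edge is again always available.

**Step 6: absorption.** The set of uncovered vertices of $H_0$ is now exactly $Q\cup X'$, where $X'\subseteq X$ has size $|X|-3|Y|=m$. By (5), the matching extends to a perfect matching of $H_0$. This proves Theorem 1. ∎

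## 6. Two variants that fail

The following elementary divisibility arguments show the limits of Theorem 1 and Corollary 2.

### Translations without negatives

Feng, Horsley and Wang [6, Conjecture 3] conjectured the following for fixed $k\ge\lambda+1$: in every sufficiently large cyclic $(v,k,\lambda)$-design, one can choose pairwise disjoint blocks, one from each orbit. As in [6], repeated blocks are allowed and orbits are counted with multiplicity.

Ming, Feng and Zhang [9] proved this for $k\ge\lambda+2$. For $(k,\lambda)=(3,2)$ and $v\equiv1\pmod3$, the remaining case asks for triples covering all but one element of $\mathbb Z_v$, just as Theorem 1 does. However, reflections are no longer available.

**Proposition 8.** For every prime power $q$, the conjecture is false for $(k,\lambda)=(q+1,q)$.

*Proof.* For $r\ge1$, take $q$ copies of every line of the projective space $\mathrm{PG}(2r,q)$. A Singer cycle makes this a cyclic $(v,q+1,q)$-design with $v=1+q+\dots+q^{2r}$. Since $v\equiv1\pmod{q+1}$, all orbits have length $v$, and there are $(v-1)/(q+1)$ of them. Disjoint representatives would therefore cover every point except one, say $p$.

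Choose a hyperplane not containing $p$. Each line has either $0$ or $q$ points outside it. But exactly $q^{2r}-1$ points outside it would be covered, and this number is not divisible by $q$. So no disjoint representatives exist, for any $r$. ∎

The case $r=1$ appears in [6] as an obstruction at small orders. Proposition 8 shows that it persists at arbitrarily large orders.

### Systems without a group

The word "cyclic" cannot simply be dropped from the nesting statement in Corollary 2.

**Proposition 9.** For every $v\equiv19\pmod{24}$ there is an STS$(v)$ with no nesting.

*Proof.* Put $w=(v-1)/2$, so that $w\equiv9\pmod{12}$. The standard doubling construction gives an STS$(v)$ with a subsystem of order $w$, whose complement $S$ meets every block in $0$ or $2$ points.

Suppose that a nesting adds the point $\phi(B)$ to each block $B$. There are $\binom v2$ new pairs $\{\phi(B),x\}$ with $x\in B$. They must be distinct, so every pair of points occurs exactly once among them. Counting the pairs inside $S$ gives
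$$\binom{|S|}2=\sum_{B:\ \phi(B)\in S}|B\cap S|\equiv0\pmod2.$$
But $|S|=w+1\equiv2\pmod4$, so the left side is odd. ∎

## References

1. M. Buratti, D. L. Kreher and D. R. Stinson, *Nestings of BIBDs with block size four*, arXiv:2404.02666.
2. M. Buratti, F. Merola, A. Nakić and C. Rubio-Montiel, *Banff designs: difference methods for coloring incidence graphs*, arXiv:2312.05861.
3. C. J. Colbourn and A. Rosa, *Triple Systems*, Oxford University Press, 1999.
4. J. H. Dinitz and P. Rodney, *Disjoint difference families with block size 3*, Util. Math. 52 (1997).
5. S. Ehard, S. Glock and F. Joos, *Pseudorandom hypergraph matchings*, arXiv:1907.09946.
6. T. Feng, D. Horsley and X. Wang, *Novák's conjecture on cyclic Steiner triple systems and its generalization*, J. Combin. Theory Ser. A 184 (2021); arXiv:2001.06995.
7. S. Glock, D. Kühn, A. Lo and D. Osthus, *The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$*, Mem. Amer. Math. Soc. 284 (2023).
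8. R. N. Karasev and F. V. Petrov, *Partitions of nonzero elements of a finite field into pairs*, Israel J. Math. 192 (2012).
9. X. Ming, T. Feng and M. Zhang, *The asymptotic existence of BIBDs having a nesting*, arXiv:2405.13328.
10. M. Molloy and B. Reed, *Near-optimal list colorings*, Random Structures Algorithms 17 (2000), 376–402.
11. R. Montgomery, *Embedding bounded degree spanning trees in random graphs*, arXiv:1405.6559.
12. J. Novák, *A note on disjoint cyclic Steiner triple systems*, in: Recent Advances in Graph Theory (Prague, 1974), Academia, Prague, 1975.
13. V. Rödl, A. Ruciński and E. Szemerédi, *A Dirac-type theorem for 3-uniform hypergraphs*, Combin. Probab. Comput. 15 (2006).
14. D. R. Stinson, *The spectrum of nested Steiner triple systems*, Graphs Combin. 1 (1985).
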